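# No dichotomy for binary constraint satisfaction with forbidden patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite set of forbidden patterns defines a class of binary constraint satisfaction instances. Classifying these classes by complexity is the central problem of the theory of forbidden patterns. We prove two negative results, assuming P ≠ NP.

First, no algorithm decides whether a finite set of patterns is tractable, even for patterns with no order information. Second, if patterns may refer to the variable order, as the broken-triangle pattern does, there is no P/NP-complete dichotomy: infinitely many NP-intermediate degrees occur. Unconditionally, it is undecidable whether singleton arc consistency decides the class defined by a finite set of patterns.

The proofs use variable and value elimination licensed by the absence of patterns.

## 1. Introduction

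### The problem

An *instance* is a finite family of disjoint nonempty sets, called *variables*, whose elements are *points*. Distinct points of one variable are *siblings*. Two points of different variables either *conflict* or are *compatible*. A *solution* chooses one point from each variable, with no conflicts.

A *flat pattern* is like an instance, except that some pairs may be left unspecified. It *occurs* in an instance if there is a map on points that induces an injection on variables and preserves all specified conflicts and compatibilities. The map may identify siblings.

An *ordered instance* also has a total order on its variables. An *ordered pattern* has a partial order on its variables, which occurrences must preserve.

An instance is *F-free* if no pattern of the set F occurs in it. For finite F, let L(F) be the language of satisfiable F-free instances. Freeness is testable in polynomial time, so L(F) is in NP. We call F *tractable* if L(F) is in P.

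Cohen, Cooper, Creed, Marx and Salamon [5] began the classification of tractable forbidden patterns; see also the survey [10]. For finite constraint languages, the corresponding problem has a complete answer. Every language is tractable or NP-complete, and a decidable criterion tells which [3, 17]. We ask whether finite sets of patterns admit such a theorem.

### Previous results

The known classifications concern special families:

- a complexity dichotomy for connected flat patterns that specify only conflicts [5];
- a complexity dichotomy for a single flat pattern on two constraints [7];
- the irreducible patterns whose absence permits variable or value elimination [6];
- the single partially ordered patterns whose classes are decided by arc consistency [9];
- up to a few open cases, the single monotone patterns whose classes are decided by singleton arc consistency (SAC) [4].

The standard example of a tractable ordered pattern is the broken triangle [8].

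Non-dichotomy theorems are known for other formalisms. These include fragments of existential second-order logic [12], forbidden lifts [14], and infinite templates and unrestricted structural classes [2]. They do not cover classes specified by finitely many forbidden patterns in the input. To my knowledge, neither an NP-intermediate class nor an undecidability result was known in this setting.

### New results

**Theorem 1.** From a Turing machine M one can compute a finite set F of flat patterns with the following properties.

1. If M does not halt on blank input, then L(F) is in P, and SAC decides every F-free instance.
2. If M halts, then L(F) is NP-complete, and some unsatisfiable F-free instance is singleton arc consistent.

So it is undecidable whether SAC decides the class defined by a finite set of flat patterns. If P ≠ NP, the tractable finite sets are not even recursively enumerable. In particular, no effective list of decidable sufficient conditions captures them all.

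**Theorem 2.** If P ≠ NP, there is a finite set F of ordered patterns such that L(F) is neither in P nor NP-hard, even under polynomial-time Turing reductions. Such languages L(F) occupy infinitely many polynomial-time Turing degrees.

The same holds if the order is not supplied, and the input is only promised to admit an F-free order.

The hard instances in both theorems have at most three points per variable. This is optimal, since two points per variable gives 2-SAT.

### The method

The obstacle is that these classes are closed under deleting points and variables. If one part of an instance checks a computation and another encodes a hard problem, the checking part can be deleted.

We therefore write the computation on the implication chains that carry the hard problem. Deleting any part of the computation then breaks a chain.

To dispose of broken chains we use the key idea of Cohen, Cooper, Escamocher and Živný [6]. Suitable forbidden patterns guarantee that we can assign a variable and repair the assignments this displaces, so the variable can be eliminated without adding constraints. Their repair changes the neighbours of the variable. Ours continues for an unbounded distance, and the patterns force it to simulate a Turing machine as it goes.

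## 2. Local conditions and elimination

For a set B of points, I[B] denotes the induced sub-instance, in which variables that miss B are dropped. Sub-instances of F-free instances are F-free.

A property Q of instances is *c-local* if I fails Q exactly when I[B] fails Q for some B with |B| ≤ c. Two siblings are *twins* if they conflict with the same points.

**Lemma 3.** Given c and a decision procedure for a c-local property Q, one can compute a finite set F of flat patterns such that:

- (a) every instance satisfying Q is F-free;
- (b) every F-free instance without twins satisfies Q.

The same holds for ordered instances and ordered patterns.

*Proof.* Let F contain, up to isomorphism, every instance P with at most c + c² points that has a set B of at most c points such that P[B] fails Q and no two points of B are twins in P.

Suppose such a P occurs in I. Any two siblings in B are distinguished by a third point of P, so they have different images. All pairs in P from different variables are specified. Hence P[B] is isomorphic to a sub-instance of I, and I fails Q. This proves (a).

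Now suppose I has no twins and fails Q. Choose B with |B| ≤ c such that I[B] fails Q. For each pair of siblings in B, add a point that distinguishes them. The resulting sub-instance belongs to F. This proves (b).

The ordered case is identical. ∎

For a point p, let Z(p) be the least set that contains p and is closed under the following rule: if a point of the set conflicts with one point of a two-point variable, add the other point of that variable. Every solution containing p contains Z(p).

We use four elimination rules.

- **(E1)** Delete one of two twins.
- **(E2)** If {p} is a variable, delete it and all points that conflict with p.
- **(E3)** If Z(p) contains two siblings or two conflicting points, delete p.
- **(E4)** Suppose (E3) does not apply to p, and every point that conflicts with a point of Z(p) lies in a variable meeting Z(p). Delete all variables meeting Z(p).

If deleting points empties a variable that has not itself been deleted, we report that the instance is unsatisfiable.

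Each rule preserves satisfiability. For (E4), adding Z(p) to any solution of the remaining instance gives a solution. The rules are classical: they are interchangeability [13], unit propagation [11] and the autarky rule [16].

An instance is *reduced* if no rule applies. Exhaustive reduction takes polynomial time and preserves F-freeness.

Call a variable *large* if it has at least three points. **Every nonempty reduced instance has a large variable.** Otherwise all its variables have two points, and (E3) or (E4) applies to any point.

## 3. A machine that writes one sequence

A *recurrence* consists of a finite alphabet Σ, a first symbol a₁, a set of *marked* symbols, and functions f: Σ² → Σ and δ: Σ² → {0,1}. Put h(1) = 1 and

$$
a_{i+1}=f(a_i,a_{h(i)}),\qquad h(i+1)=h(i)+\delta(a_i,a_{h(i)}).
$$

We think of h(i) ≤ i as the position of a reading head. Let K be the set of indices k for which a_k is marked.

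We consider deterministic Turing machines that start on a blank tape and have some of their states marked. A machine that halts stays in its halting configuration forever.

**Lemma 4.** From such a machine M one can compute a recurrence whose set K consists of one index k_r for each time r at which M is in a marked state. Moreover, r ≤ k_r ≤ (r+2)².

*Proof.* Describe each tape square by a letter that records its content and, if the machine's head is there, the state. One step of M is given by a local rule φ on three adjacent letters.

Let row r list the squares −r,…,r at time r. We generate the sequence

$$
\text{row }0,\ \#,\ \text{row }1,\ \#,\ \text{row }2,\ \#,\ \dots
$$

Each symbol of Σ is a letter or #, together with a bounded memory. The memory holds the last two letters read in the current row and a phase counter.

The first symbol carries row 0. The first step writes # without advancing the reading head. After that, a row c₁…c_n followed by # is processed as follows, where □ is the blank and c₀ = c₋₁ = □.

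- On reading c_j, write φ(c_{j−2}, c_{j−1}, c_j) and advance.
- On reading #, write φ(c_{n−1}, c_n, □), then φ(c_n, □, □), then #. Advance only on the last of these three steps.

This produces the next row and its delimiter.

Mark the symbols whose letter contains a marked state. Row r contains exactly one state and occupies positions r²+r+1 through r²+3r+1. ∎

Sections 4–6 concern a fixed recurrence. We name its symbols by distinct integers that are at least 3.

## 4. The hard instances

A *bit* is an ordered pair z = (z⁰, z¹) of siblings. For bits x and y in different variables, consider the four pairs of their points.

- There is a *single link* x → y if the only conflict is x¹y⁰.
- There is a *double link* x ⇔ y if the conflicts are exactly x¹y⁰ and x⁰y¹.

A *chain* is a sequence z₀,…,z_j of bits in distinct variables, with j ≥ 0, in which z_{i−1} → z_i or z_{i−1} ⇔ z_i for every i ≥ 1. Its *word* lists these links, with S for single and D for double.

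For σ in Σ, a *σ-cell* is a chain with word

$$
w_\sigma=S\,DD\,S\,D^{\sigma}\,S .
$$

The first and last bits of a cell X are in(X) and out(X). Nothing is required of nonconsecutive bits of a chain.

For k in K, a *k-tail* is built on new two-point variables. It has exactly the following conflicts.

- It has cells C₁,…,C_k, where C_i is an a_i-cell from a bit u_{i−1} to a bit u_i. The cells are disjoint apart from these shared bits.
- It has a *pointer* link u_i → u_{h(i)−1} for 1 ≤ i ≤ k. Thus out(C_i) → in(C_{h(i)}).
- It has one more bit v, with u_k ⇔ v.

Let J be an instance in which every variable has three points. Construct **I(J,k)** as follows.

1. Keep the variables of J and remove their conflicts.
2. Give each point p of J its own k-tail, and let p conflict with the point u₀⁰ of that tail.
3. Write v_p for the last bit of the tail of p. Let v_p¹ conflict with v_q¹ whenever p and q conflict in J.

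**Lemma 5.** I(J,k) is satisfiable if and only if J is.

*Proof.* Choosing p forces the 1-point of every bit of its tail, including v_p¹. So a solution of I(J,k) restricts to a solution of J.

Conversely, take a solution of J. Choose all 1-points in the tails of its points, and all 0-points in the other tails. No conflict arises. ∎

**Lemma 6.** The only cells in I(J,k) are the cells C_i of its tails, with their given types and orientations.

*Proof.* Call two variables adjacent if there is a conflict between them. The pairs of variables with two conflicts form disjoint paths, which we call *runs*.

Each constructed σ-cell has one run of length 2 and one of length σ ≥ 3. The only other runs are the pairs u_k, v, of length 1. In a run of length at least 2, an inner variable has no neighbour outside the run, and an end variable has exactly one. No single link joins two variables of one run.

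Consider any chain with word w_σ. Each of its two blocks of D's lies in a run and is flanked by single links, so it is a whole run. These two runs have lengths 2 and σ and are adjacent. Hence they belong to one constructed σ-cell, and the chain visits that cell's variables in the given order.

The unique conflict of a single link determines the orientation of both its bits. A double link determines the orientation of either bit from that of the other. So the bits agree as well. ∎

## 5. The forbidden configurations

We need local conditions that force a chain, for as long as it continues, to continue like a tail.

Let z be a bit, ρ a symbol, and E a set of at most one point. Consider chains z = z₀,…,z_j whose word is a proper prefix of w_ρ, and which have z₁⁰ ∉ E if j ≥ 1. Put E₀ = E, and put E_j = {z_{j−1}⁰} for j ≥ 1.

We say that **z grows into ρ avoiding E** if every such chain satisfies the following.

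1. At most one point q outside E_j conflicts with z_j¹.
2. Any such q has at most one sibling.
3. If q′ is a sibling of such a q, then z₀,…,z_j,(q,q′) is a chain whose word is a prefix of w_ρ.

If *stopping is allowed*, then for j = 0 item 3 also accepts the alternative z ⇔ (q,q′).

The conditions are these.

- **(C1)** No variable has four or more points.
- **(C2)** A point of a large variable conflicts with at most one point, and that point has at most one sibling.
- **(C3)** Suppose z is a bit and z⁰ conflicts with a point of a large variable. Then z grows into a₁ avoiding ∅. Also, every a₁-cell X with in(X) = z satisfies out(X) → z.
- **(C4)** Suppose X is a σ-cell, Y is a τ-cell, and out(X) → in(Y). The two cells may overlap or coincide. Put ρ = f(σ,τ). Then:
  - out(X) grows into ρ avoiding {in(Y)⁰}, with stopping allowed if σ is marked;
  - every ρ-cell X′ with in(X′) = out(X) satisfies out(X′) → in(Y) if δ(σ,τ) = 0, and out(X′) → out(Y) if δ(σ,τ) = 1.

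Any violation is witnessed by at most three chains of bounded length and a bounded number of further points. It remains a violation in every instance that contains the sub-instance on these points. So the conjunction of the conditions is c-local, for a c computable from the recurrence.

Let **F** be the set of flat patterns given by Lemma 3.

**Lemma 7.** For every k in K, the instance I(J,k) satisfies (C1)–(C4), and is therefore F-free.

*Proof.* Conditions (C1) and (C2) hold by construction.

The 1-point of an inner bit of a cell conflicts only with the 0-point of the next bit and possibly that of the previous bit. Therefore a chain that starts with the first two bits of a cell follows that cell, and items 1–3 hold at all its inner bits.

In (C3), z is the bit u₀ of some tail. Its 1-point conflicts only with the 0-point of the second bit of C₁. By Lemma 6, C₁ is the only cell starting at z, and its pointer is u₁ → u₀. So (C3) holds.

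In (C4), Lemma 6 shows that the link out(X) → in(Y) is a pointer. Hence X = C_i and Y = C_{h(i)} in one tail. Apart from in(Y)⁰, the point u_i¹ conflicts with exactly one point.

If i < k, this is the 0-point of the second bit of C_{i+1}. The type and pointer of C_{i+1} are as required, by the recurrence.

If i = k, this point is v⁰. Stopping is allowed because a_k is marked, and no cell starts at u_k. ∎

## 6. The elimination lemma

A *complete tail* of a point p, in an arbitrary instance, is a sequence of cells X₁,…,X_k such that:

- k belongs to K;
- p conflicts with in(X₁)⁰;
- out(X_i) = in(X_{i+1}) for i < k;
- out(X_k) has a double link to some bit;
- all bits of the cells lie in two-point variables.

**Lemma 8.** In a reduced instance satisfying (C1)–(C4), every point p of a large variable has a complete tail.

*Proof.* The point p has a conflict, since otherwise (E4) applies. There are no one-point variables. So by (C2), p conflicts only with z⁰, for a bit z that forms a whole variable.

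Start at z and extend the chain as prescribed by (C3). At each step there are two possibilities.

- No point outside E_j conflicts with the current 1-point. We say that the process *dies*.
- There is exactly one such point q. It has exactly one sibling q′, and we append the bit (q,q′).

If the process does not die, it completes an a₁-cell X₁ with out(X₁) → in(X₁).

Suppose it has produced consecutive cells X₁,…,X_i of types a₁,…,a_i, with out(X_i) → in(X_{h(i)}). Continue by applying (C4) to X_i and X_{h(i)}. The process now dies, or *stops* at a double link, or completes a cell X_{i+1} of type a_{i+1}.

In the last case, (C4) gives a single link from out(X_{i+1}) to in(X_{h(i)}) or to out(X_{h(i)}) = in(X_{h(i)+1}), according to δ. Either way the target is in(X_{h(i+1)}), so the induction continues.

If the process stops after X_k, then a_k is marked and we have a complete tail.

Otherwise it dies or continues forever, possibly revisiting variables. Let R be the set of bits it reaches, and put

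$$
Z=\{p\}\cup\{y^1:y\in R\}.
$$

Every bit of R forms a whole variable, so induction along the process gives Z ⊆ Z(p).

Every point that conflicts with a point of Z is y⁰ for some y in R. Indeed, it is either the 0-point of the next bit or a member of the relevant set E_j. These sets contain only 0-points of bits already reached.

It follows that Z = Z(p), and that all points conflicting with Z(p) lie in variables meeting Z(p). So (E3) or (E4) applies to p. This contradicts the assumption that the instance is reduced. ∎

## 7. Proof of Theorem 1

An instance is *arc consistent* if every point has a compatible point in every other variable. It is *singleton arc consistent* if, for each point p, there is an arc-consistent sub-instance that retains every variable and in which p is the only point of its variable. SAC *decides* a class closed under sub-instances if every singleton arc consistent member is satisfiable.

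Mark exactly the halting states of M. Take the recurrence from Lemma 4 and the set F from Section 5.

**Suppose M does not halt.** Then K is empty.

A reduced F-free instance has no twins, so it satisfies (C1)–(C4) by Lemma 3. By Lemma 8 it has no large variable, and hence it is empty. Thus (E1)–(E4) decide every F-free instance in polynomial time.

Now suppose the instance is singleton arc consistent. Rule (E3) cannot apply, and (E2) deletes no points of other variables. Deleting a twin or a whole variable preserves singleton arc consistency. So the reduction never reports unsatisfiability. It reaches the empty instance, and the original instance is satisfiable.

**Suppose M halts.** Fix any k in K.

Graph 3-colouring is expressed by instances J with three points per variable. By Lemmas 5 and 7, the map J ↦ I(J,k) is a polynomial-time reduction to L(F). So L(F) is NP-complete.

Let J express 3-colouring of the complete graph on four vertices. Then I(J,k) is F-free and unsatisfiable. For each point p of J, define a sub-instance I_p as follows.

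- Delete the siblings of p, and keep only the 1-points of its tail.
- For each q that conflicts with p in J, delete q and keep only the 0-points of its tail.

This sub-instance is arc consistent:

- Each tail is either unrestricted or constant, so its links are arc consistent.
- If a point r of J remains, so does the point u₀¹ of its tail. If the point u₀⁰ of that tail remains, so does a sibling of r.
- If r and r′ conflict in J and v_r¹ remains, then r′ ≠ p, so v_{r′}⁰ remains.

The sub-instance I_p witnesses singleton arc consistency for p and for the 1-points of its tail. For the 0-points of the tail of q, use I_p for any p that conflicts with q in J. So I(J,k) is singleton arc consistent. ∎

## 8. Proof of Theorem 2

### Three conditions on the order

We compare bits by the positions of their variables. Add the following local conditions to (C1)–(C4).

- **(O1)** If z is a bit and z⁰ conflicts with a point of a large variable V, then no large variable lies strictly between V and z.
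- **(O2)** For every cell X, in(X) precedes out(X), and at most one large variable lies strictly between them.
- **(O3)** If X is a cell and out(X) has a double link to some bit, then no large variable comes after out(X).

Let **G** be the set of ordered patterns that Lemma 3 gives for all seven conditions.

**Lemma 9.** If J has m variables, k is in K and k ≥ m − 1, then I(J,k) has a G-free order. This order is computable in polynomial time.

*Proof.* Order the variables of J as V₁,…,V_m. Let gap t be the space between V_t and V_{t+1}, with gap m coming after V_m.

For each tail of a point of V_j, put u_i in gap min(j+i, m), keeping u₀,…,u_k in increasing order. Place all other variables arbitrarily.

Condition (O1) holds because u₀ is in gap j. By Lemma 6, conditions (O2) and (O3) concern only the constructed cells. Consecutive bits u_{i−1}, u_i lie in the same gap or in consecutive gaps, which gives (O2). The only u_i with a double link is u_k, and it lies in gap m, which gives (O3).

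Lemma 7 supplies the remaining conditions. ∎

**Lemma 10.** Suppose a nonempty reduced G-free ordered instance has n variables, of which m are large. Then some k in K satisfies m − 1 ≤ k < n.

*Proof.* By Lemma 3, all seven conditions hold. Let V be the first large variable. By Lemma 8, a point of V has a complete tail X₁,…,X_k. Put u₀ = in(X₁) and u_i = out(X_i).

By (O2), the bits u₀,…,u_k are strictly increasing, so k < n.

By (O3), each of the other m − 1 large variables lies strictly between V and u_k. So it lies strictly between two consecutive terms of the sequence V, u₀,…,u_k. The first pair encloses no large variable, by (O1). Each of the other k pairs encloses at most one, by (O2). Hence m − 1 ≤ k. ∎

**Proposition 11.** From a machine M with marked states one can compute a finite set G_M of ordered patterns with the following properties.

- (a) If M is in a marked state only finitely often, then L(G_M) is in P.
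- (b) If M is in a marked state at all sufficiently large times, then L(G_M) is NP-complete.
- (c) L(G_M) is polynomial-time equivalent to satisfiability of unordered instances promised to admit a G_M-free order.

*Proof.* Let G_M be the set G for the recurrence of Lemma 4.

(a) Here K is finite. Test freeness and reduce the instance. By Lemma 10, only a bounded number of large variables remain, and by (C1) each has three points. Try all assignments to them, and solve each remaining 2-SAT instance.

(b) Let J be a 3-colouring instance with m variables. By Lemma 4, running the recurrence for O(m²) steps finds some k in K with k ≥ m. Output I(J,k) with the order of Lemma 9. By Lemma 5 this is a reduction.

(c) In one direction, test freeness and discard the order.

In the other direction, apply (E1)–(E4), which do not use the order. If this does not decide the instance, the result has n variables, m ≥ 1 of them large, and it still admits a G_M-free order. By Lemma 10, running the recurrence for n steps finds some k in K with k ≥ m − 1.

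Now eliminate all variables with at most two points. For a one-point variable, use (E2). For a variable {a,b}, use the standard rule [1, Lemma 2]:

1. Delete every point that conflicts with both a and b.
2. Make each point conflicting with a conflict with each point of another variable conflicting with b.
3. Delete the variable {a,b}.

Unless this decides the instance, it gives an equisatisfiable instance J with at most m variables, each with three points. Output I(J,k) with the order of Lemma 9.

Whenever either reduction has already determined the answer, it outputs a fixed G_M-free instance with that answer: the empty instance, or two conflicting one-point variables. ∎

### Diagonalisation

We finish with a form of Ladner's delayed diagonalisation [15].

**Lemma 12.** Assume P ≠ NP, and let A₁,…,A_t be decidable languages outside P. There is a machine M such that L(G_M) is not in P and no A_s is polynomial-time Turing reducible to L(G_M).

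*Proof.* Let W_e be the e-th recursively enumerable set. Let M_e be a machine that runs forever, enumerates W_e without repetition, and keeps in its finite control the parity of the number of elements found. Mark the states in which this parity is even. Put L_e = L(G_{M_e}).

The languages L_e are decidable uniformly in e. Proposition 11 gives two facts.

- If W_e is finite of even size, then L_e is NP-complete.
- If W_e is finite of odd size, then L_e is in P.

Effectively enumerate all polynomially clocked machines. Also enumerate all pairs (N,s), where N is a polynomially clocked oracle machine and 1 ≤ s ≤ t. For each e, define the following tests for i ≥ 0.

- Test 2i looks for an input on which the i-th clocked machine disagrees with L_e.
- Test 2i+1 takes the i-th pair (N,s) and looks for an input on which N, with oracle L_e, disagrees with A_s.

A test *succeeds* if such an input exists. The set

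$$
\{j:\text{tests }0,\dots,j\text{ for }e\text{ all succeed}\}
$$

is recursively enumerable, uniformly in e. By Kleene's recursion theorem, there is an e for which this set equals W_e. Fix such an e.

Suppose some test fails, and let j be the first. Then |W_e| = j.

If j is even, L_e is NP-complete, while the failure of test j puts L_e in P. This contradicts P ≠ NP.

If j is odd, L_e is in P, while the failure of test j reduces some A_s to L_e. This contradicts A_s ∉ P.

So all tests succeed, and M = M_e has the required properties. ∎

Apply Lemma 12 to the list containing only SAT. This gives a language L(G_M) that is neither in P nor NP-hard. Add that language to the list and repeat. Each new language is NP-intermediate, and no earlier one reduces to it, so infinitely many degrees occur. Proposition 11(c) transfers the result to the promise version. This proves Theorem 2. ∎

## 9. What remains open

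Both theorems use finite sets of patterns, and they do not settle the classification for a single pattern. The intermediate classes use the variable order. Whether every finite set of flat patterns is tractable or NP-complete remains open. By Theorem 1, unless P = NP, such a dichotomy could have no decidable criterion.
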